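\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Averaging algebras, identities and the Jones index]{Averaging algebras, their identities, Dyck paths and the Jones index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pei and Guo proved that averaging words form a basis of the free averaging algebra. We study when these words remain linearly independent on a single algebra, and construct the free objects that arise when they do not. Let $P$ be an averaging operator on a central simple algebra over an algebraically closed field, and suppose that its image is simple, contains $1$ and satisfies no polynomial identity. If $P(1)$ is not a scalar, then $P$ satisfies no identity beyond the axioms. If $P(1)$ is a scalar $\lambda$, then all identities follow from $P^2=\lambda P$ and at most one Jones--Wenzl relation, apart from one exceptional variety with $\lambda=0$. The Jones--Wenzl relation occurs only in finite index, and leaves a basis indexed by Dyck paths of bounded height. We deduce that the conditional expectation onto a subfactor satisfies an identity beyond idempotence exactly when its index is less than $4$. Over any commutative ring, averaging over a finite group $G$ satisfies an identity beyond $P^2=|G|P$ exactly when $|G|\le 3$.
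\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a nonzero commutative ring $\bfk$ with identity. A linear map $P$ from an associative $\bfk$-algebra $A$ to itself is an averaging operator when
\begin{equation}\label{eq:av}
P(x)P(y)=P(xP(y))=P(P(x)y)\quad\text{for all }x,y\in A.
\end{equation}
These equations come from the theory of turbulence, and Moy~\cite{Moy} related them to conditional expectation. The standard noncommutative examples are sums over a finite group of automorphisms and conditional expectations between operator algebras.

The algebraic theory began with the thesis of Cao~\cite{Cao}, who constructed the free commutative averaging algebras. Pei and Guo~\cite{PG} constructed the free noncommutative averaging algebra on a set, with a basis of bracketed words that they called averaging words. Gao and Zhang~\cite{GZ} then treated the unitary case by Gr\"obner--Shirshov bases, and Qi, Qin, Wang and Zhou~\cite{QQWZ} treated the free averaging algebra on an algebra. Later work includes the cohomology theory of Wang and Zhou~\cite{WZ} and the free averaging groups of Zhang and Gao~\cite{ZG}.

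These constructions concern the class of all averaging operators. They do not tell whether a given operator satisfies further identities, nor what the free objects are in the variety that it generates. For the trace on $n\times n$ matrices in characteristic zero, such a question was answered by Razmyslov~\cite{Ra} and Procesi~\cite{Pr}: all trace identities come from the Cayley--Hamilton identity. We consider the opposite situation, in which the image of the operator satisfies no polynomial identity.

Our main result, Theorem~\ref{thm:main}, classifies the varieties generated by such operators when the algebra is central simple and the image is simple and contains $1$. It holds in every characteristic, and it assumes no finiteness, positivity or nondegeneracy. If $P(1)$ is not a scalar, the averaging words are linearly independent as functions on the one algebra $A$. If $P(1)=\lambda$ is a scalar, any identity beyond $P^2=\lambda P$ forces $A$ to be a Frobenius extension of $P(A)$, with an index restricted as in the theorem of Jones~\cite{Jo}. A single relation then generates the further identities, and we give a basis of the free objects. There is one exception, the operator that takes the upper right entry of a $2\times2$ matrix. For this variety we obtain a matrix model of the free objects, but not a set of defining identities.

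Several of our tools are known. Nested expectations are indexed by noncrossing partitions, as in the work of Speicher~\cite{Sp}. A Frobenius extension carries a two-colored Temperley--Lieb calculus, for which we refer to~\cite{El,Ha}, and the ideals of the complex Temperley--Lieb category were found by Goodman and Wenzl~\cite{GW}. That calculus is available only after finite index has been established, and deriving finite index from an arbitrary identity is the central step here. This step is analogous to Kaplansky's theorem on simple algebras with a polynomial identity~\cite{Ka}, and to the theorem of Etingof and Penneys~\cite{EP} that non-negligible objects of moderate growth in braided categories are rigid.

In Section~\ref{sec:main} we encode averaging words by Dyck words, recover the basis theorem of~\cite{PG} over any $\bfk$ from a matrix model, and then state and prove the classification. In Section~\ref{sec:group} we find all identities of averaging over a finite group. In Section~\ref{sec:sub} we do the same for conditional expectations between simple $C^*$-algebras, and show that generic elements generate the free objects.

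\section{Identities and relatively free objects of averaging algebras}
\label{sec:main}

\noindent{\bf Convention.} Free averaging algebras are nonunitary, as in~\cite{PG}. The letter $A$ denotes a unitary algebra containing $\bfk$. Simple algebras may have infinite dimension.

We first fix the terminology, then construct the words that will serve as bases, and finally prove the classification.

\subsection{Definitions and properties}

Let $F(X)$ be the free averaging algebra on a set $X$, whose elements we call letters. It is spanned by the bracketed words on $X$, where $\lc u\rc$ stands for $P(u)$ and $\lc u\rc^{(s)}$ for $P^s(u)$. Following~\cite{PG}, an {\bf averaging word} is a bracketed word with no subword $\lc u\rc\lc v\rc$, $\lc\lc u\rc v\rc$ or $\lc u\lc v\rc^{(2)}\rc$.

\begin{defn}
An {\bf identity} of an averaging algebra $(A,P)$ is an element of $F(X)$ that is killed by every homomorphism $F(X)\to A$ of averaging algebras. The quotient $F_{A,P}(X)$ of $F(X)$ by the identities is the {\bf relatively free algebra} of $(A,P)$.
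\end{defn}

This is the free object on $X$ in the variety generated by $(A,P)$. An identity {\bf follows from} certain others if it holds in every averaging algebra that satisfies them.

We write
$$B=P(A),\qquad A^\circ=\ker P,\qquad t=P(1).$$
By Eq.~\eqref{eq:av}, $B$ is a subalgebra and $P$ is a map of $B$-bimodules. Hence $P(b)=tb=bt$ for $b\in B$. When $1\in B$, we fix an element $e\in A$ with $P(e)=1$.

\begin{defn}
The operator $P$ is {\bf Frobenius} if there are finitely many $u_k,v_k\in A$ such that
\begin{equation}\label{eq:frob}
\sum_k P(yu_k)v_k=y=\sum_k u_kP(v_ky)\quad\text{for all }y\in A.
\end{equation}
Its {\bf index} is then $\mu=\sum_k u_kv_k$.
\end{defn}

The index is central, since $a\mu=\sum_{k,l}u_lP(v_lau_k)v_k=\mu a$.

A bracketed word is {\bf ordered} if its letters, read from the left, are the distinct letters $x_1,\dots,x_n$. Every linear combination $f$ of bracketed words can be written as
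\begin{equation}\label{eq:comp}
f=\sum_{n\ge1}\ \sum_{y\in X^n}f_y(y_1,\dots,y_n),
\end{equation}
where the {\bf components} $f_y$ are linear combinations of ordered words. An element of $B$ can be moved across any bracket. So a combination $g$ of ordered words in $x_1,\dots,x_n$ is {\bf balanced}: for $b\in B$,
\begin{gather*}
g(\dots,x_ib,x_{i+1},\dots)=g(\dots,x_i,bx_{i+1},\dots),\\
g(bx_1,\dots,x_n)=bg(x_1,\dots,x_n),\qquad g(x_1,\dots,x_nb)=g(x_1,\dots,x_n)b.
\end{gather*}

\subsection{The construction of relatively free averaging algebras}

\subsubsection{Tight words}

\begin{defn}
A bracketed word is {\bf tight} if the content of each pair of brackets begins and ends with a letter. A {\bf run} is a maximal string $\lc u_1\rc\cdots\lc u_r\rc$ of adjacent bracketed factors, at any depth. A {\bf weighted tight word} is a tight word with an integer $s\ge0$ attached to each run. It is evaluated by applying $P^s$ to that run.
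\end{defn}

\begin{lemma}\label{lem:tight}
The weighted tight words span $F(X)$. They are in bijection with the averaging words, and corresponding words are equal in $F(X)$.
\end{lemma}

\begin{proof}
For $b,b'$ in the image of $P$ we have $P^s(b)P^{s'}(b')=P^{s+s'}(bb')$, $P(bu)=bP(u)$ and $P(ub')=P(u)b'$. So the values of the weighted tight words are closed under products and under $P$, and therefore span $F(X)$.

In an averaging word no two bracketed factors are adjacent. Write such a factor as $\lc v\rc^{(s+1)}$, where $v$ is not a single bracketed factor. The excluded subwords force $v$ to begin with a letter. They also force it either to end with a letter or to equal $u_1\lc v'\rc$, where $u_1$ ends with a letter and $v'$ is of the same kind as $v$. Thus the possible factors are exactly the left hand sides of
$$\lc u_1\lc u_2\cdots\lc u_r\rc\cdots\rc\rc^{(s+1)}=P^s(\lc u_1\rc\cdots\lc u_r\rc),$$
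where the $u_i$ are averaging words that begin and end with letters. Applying this equality recursively gives the bijection.
\end{proof}

In particular, the tight words span $F(X)$ modulo the identity $P^2=\lambda P$, for any $\lambda\in\bfk$.

A tight word with $n$ letters is a sequence of $n$ symbols of the four types $x$, $\lc x$, $x\rc$ and $\lc x\rc$. Number the {\bf gaps} before, between and after these symbols by $0,\dots,n$. A pair of brackets that opens at the $i$-th letter and closes at the $j$-th letter links the gaps $i-1$ and $j$. Let $\sim_w$ be the equivalence relation generated by the links of $w$. Its classes with more than one element correspond to the runs. It determines the brackets of $w$, since these link consecutive members of a class.

The next proposition, with Lemma~\ref{lem:tight}, contains the basis theorem of~\cite{PG}.

\begin{prop}\label{pp:diag}
Let $R$ be the free algebra over $\bfk[t_1,\dots,t_N]$ on symbols $x_{ij}$, where $x\in X$ and $1\le i,j\le N$. Equip $M_N(R)$ with the averaging operator
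$$P(a)=\operatorname{diag}(t_1a_{11},\dots,t_Na_{NN}).$$
The averaging words with fewer than $N$ letters, evaluated at the matrices $(x_{ij})$, are linearly independent over $\bfk$.
\end{prop}

\begin{proof}
Let $w$ be a weighted tight word with letters $y_1,\dots,y_n$, and give the gaps colors $i_0,\dots,i_n$. Consider the coefficient of $(y_1)_{i_0i_1}\cdots(y_n)_{i_{n-1}i_n}$ in the $(i_0,i_n)$ entry of $w$. It is zero unless the coloring is constant on the classes of $\sim_w$. In that case it is the product, over the runs, of $t_i^{r+s}$, where the run has color $i$, length $r$ and weight $s$.

Given a nontrivial linear combination, fix a sequence of letters that occurs in it. Among the terms with this sequence, choose $w$ with $\sim_w$ minimal, and give its classes distinct colors. Only the terms with the same brackets as $w$ contribute to the coefficient above, and they contribute distinct monomials.
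\end{proof}

\subsubsection{Dyck words and contractions}

Let $\cald_m$ be the set of Dyck words with $m$ up steps $U$ and $m$ down steps $D$. Each $U$ is joined by an {\bf arc} to its matching $D$, which we call its partner. We order $\cald_m$ lexicographically with $U>D$. The greatest word is $\rho_m=U^mD^m$.

In a tight word with $n$ letters, make the replacements
$$x\mapsto DU,\qquad \lc x\mapsto UU,\qquad x\rc\mapsto DD,\qquad \lc x\rc\mapsto UD,$$
and then add $U$ at the beginning and $D$ at the end. At a gap lying inside $r$ pairs of brackets, the resulting path has height $2r+1$. So we obtain a bijection from the ordered tight words with $n$ letters onto $\cald_{n+1}$, and we identify the two sets. The {\bf height} of a tight word is the greatest height of its path. For example, the height is less than $3$ when every pair of brackets encloses a single letter, and less than $4$ when no brackets are nested.

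Fix $\lambda,\mu\in\bfk$. Put $\delta_i=\lambda$ for even $i$ and $\delta_i=\mu$ for odd $i$. For $1\le i<2m$, define the {\bf contraction} $c_i:\bfk\cald_m\to\bfk\cald_{m-1}$ as follows. Delete the steps $i$ and $i+1$ of a Dyck word. If they formed an arc, multiply by $\delta_i$, and otherwise join their partners by an arc. Thus if the deleted steps are $UU$, the partner of $i+1$ changes from $D$ to $U$. If they are $DD$, the partner of $i$ changes from $U$ to $D$. No other step changes.

\begin{lemma}\label{lem:rainbow}
Contractions do not increase the height. If $0\ne f\in\bfk\cald_m$ is killed by all contractions, then $\rho_m$ has a nonzero coefficient in $f$.
\end{lemma}

\begin{proof}
Contracting $UU$ or $DD$ lowers a part of the path by two and preserves the other heights. Contracting $UD$ or $DU$ preserves the remaining heights.

Let $d$ be the greatest word occurring in $f$, and suppose $d\ne\rho_m$. Then $d$ has steps $DU$ at some positions $i,i+1$. Let $d'\ne d$ be a word that contracts at $i$ to the same Dyck word. Its steps at $i,i+1$ are not $DU$. If they are $UD$ or $UU$, then $d'$ first differs from $d$ at $i$. If they are $DD$, it first differs from $d$ at the partner of $i$ in $d'$. In both cases $d'$ has $U$ there, so $d'>d$. Hence the coefficient of $c_i(d)$ in $c_i(f)$ is that of $d$ in $f$, a contradiction.
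\end{proof}

\begin{defn}
Denote by $J_m(\lambda,\mu)$ the element of $\bfk\cald_m$, if it exists, that is killed by all contractions and in which $\rho_m$ has coefficient $1$.
\end{defn}

It is unique by Lemma~\ref{lem:rainbow}, whose proof computes its coefficients recursively. It is the two-colored Jones--Wenzl projector with all end points placed on a line, in the case where this projector exists and has zero partial trace; see~\cite{We,El,Ha}. We regard it as a combination of ordered tight words with $m-1$ letters. For example,
\begin{align*}
J_2&=P(x)-\lambda x&&\text{if }\lambda\mu=1,\\
J_3&=P(xy)-\mu P(x)P(y)+P(x)y+xP(y)-\lambda xy&&\text{if }\lambda\mu=2.
\end{align*}

\subsubsection{The classification}

Let $\partial$ be a derivation of a unitary algebra $C$. Then
\begin{equation}\label{eq:corner}
P\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}b&0\\ \partial b&b\end{pmatrix}
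\end{equation}
is an averaging operator on $M_2(C)$. We call it a {\bf corner operator}. Its kernel is a subalgebra and contains every element $xP(y)-P(x)y$. It therefore satisfies
\begin{equation}\label{eq:four}
P\big((x_1P(x_2)-P(x_1)x_2)(x_3P(x_4)-P(x_3)x_4)\big)=0,
\end{equation}
which is a linear relation among four distinct tight words.

\begin{theorem}\label{thm:main}
Let $\bfk$ be an algebraically closed field, and let $P$ be an averaging operator on a simple algebra $A$ with center $\bfk$. Suppose that $B=P(A)$ is simple, contains $1$ and satisfies no polynomial identity. Then exactly one of the following holds, where the assertions on $F_{A,P}(X)$ are for all nonempty sets $X$.
\begin{enumerate}
\item\label{it:free} $P(1)\notin\bfk$, and $(A,P)$ has no nonzero identity. The averaging words form a basis of $F_{A,P}(X)=F(X)$.
\item\label{it:scalar} $P(1)=\lambda\in\bfk$, and all identities follow from $P^2=\lambda P$. The tight words form a basis of $F_{A,P}(X)$.
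\item\label{it:jw} $P(1)=\lambda\in\bfk$, the operator $P$ is Frobenius with index $\mu\in\bfk$, and there is an integer $m\ge2$ with the following properties. The element $J_m(\lambda,\mu)$ exists and is an identity, and all identities follow from it and $P^2=\lambda P$. The tight words of height less than $m$ form a basis of $F_{A,P}(X)$. Moreover,
$$\lambda\mu=2+\zeta+\zeta^{-1}\quad\text{for some }\zeta\in\bfk\text{ with }1+\zeta+\cdots+\zeta^m=0.$$
\item\label{it:corner} $P(1)=0$, and $(A,P)$ is isomorphic to $M_2(B)$ with a corner operator. The algebra $F_{A,P}(X)$ is the averaging subalgebra generated by the matrices $(x_{ij})$, $x\in X$, in $M_2(\bfk\langle x_{ij}\rangle)$ with the operator $a\mapsto a_{12}1$. In particular, it depends neither on $B$ nor on the derivation.
\end{enumerate}
\end{theorem}

\begin{remark}
By Kaplansky's theorem~\cite{Ka}, the last hypothesis on $B$ says that $B$ has infinite dimension over its center. It cannot be dropped, since every polynomial identity of $B$ gives an identity of $(A,P)$. Algebraic closure is used only to find $\zeta$ and to ensure that $P(1)$ is a scalar or is transcendental.

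All four cases occur. Let $C=\bigcup_nM_{2^n}(\bfk)$, let $\sigma$ be the shift automorphism of the field $Z=\bfk(t_i: i\in\mathbb Z)$, and let $A=Z[\sigma^{\pm1}]\otimes C$, where the first factor is the skew Laurent polynomial ring. Let $E:A\to Z\otimes C$ take the coefficient of $\sigma^0$. Then $t_0E$ belongs to~(\ref{it:free}), and $E$, which is not Frobenius, belongs to~(\ref{it:scalar}). Corner operators on $M_2(C)$ belong to~(\ref{it:corner}). Section~\ref{sec:sub} gives complex examples of~(\ref{it:jw}) for every $m\ge2$.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:main}}

We first reduce to ordered words. We then treat transcendental $P(1)$, show that a relation among tight words forces a Frobenius or a corner operator, and determine the relations of a Frobenius operator. The ring $\bfk$ is a field until \S\ref{sss:frob}.

We use the following case of the density theorem. If $C$ is a simple unitary algebra and $1,s,\dots,s^N$ are linearly independent over its center, then for each $0\le a\le N$ there are finitely many $p_k,q_k\in C$ with
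\begin{equation}\label{eq:dens}
\sum_kp_ks^aq_k=1,\qquad \sum_kp_ks^iq_k=0\quad(0\le i\le N,\ i\ne a).
\end{equation}

\subsubsection{Reduction to ordered words}

The elimination in the next proof is modeled on arguments for functional identities~\cite{BCM}.

\begin{lemma}\label{lem:order}
Suppose that $B$ has a simple subalgebra $C$ that contains $1$ and satisfies no polynomial identity. Then a combination $f$ of bracketed words is an identity of $(A,P)$ if and only if all its components are identities.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Let $f$ be an identity. Discard the components that are identities, and suppose that some remain. Choose one, $f_y$, with $y\in X^n$ and $n$ maximal. Substitute for each letter $\xi$ the sum of those $x_i$ for which $y_i=\xi$. By inclusion and exclusion over the sets of variables put equal to zero, the multilinear part of the result is an identity. It has the form $\sum_{\sigma\in S_n}g_\sigma$, where $g_\sigma$ is a combination of ordered words evaluated at $x_{\sigma(1)},\dots,x_{\sigma(n)}$, and $g:=g_{\rm id}=f_y(x_1,\dots,x_n)$.

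Let $s\in C$. On maps $A^n\to A$, let $L_i$ and $R_i$ be the substitutions $x_i\mapsto sx_i$ and $x_i\mapsto x_is$, and let $R_0$ be left multiplication by $s$. These operators commute. Put $\sigma(0)=0$. Since ordered words are balanced, $g_\sigma$ is killed by every $R_{\sigma(j-1)}-L_{\sigma(j)}$. Therefore the product of all $R_i-L_j$ with $0\le i\le n$, $1\le j\le n$ and $j\ne i+1$ kills $g_\sigma$ for every $\sigma\ne{\rm id}$. So it kills $g$, on which it acts as
$$Q(R_0,\dots,R_n)=\prod_{j\ne i+1}(R_i-R_{j-1}).$$
Here $Q=\sum_\alpha Q_\alpha R^\alpha$ is a nonzero polynomial that does not depend on $s$. Let $N$ be its degree. We can choose $s$ so that $1,s,\dots,s^N$ are independent over the center of $C$. Otherwise $C$ would satisfy the polynomial identity $\sum_\tau\sgn(\tau)x^{\tau(0)}z_1x^{\tau(1)}\cdots z_Nx^{\tau(N)}=0$.

Consider the linear map that sends $b_0\otimes\cdots\otimes b_n\in C^{\otimes(n+1)}$ to the function $b_0\,g(x_1b_1,\dots,x_nb_n)$. Its kernel is a two-sided ideal, because $g$ is balanced. The kernel contains $\sum_\alpha Q_\alpha s^{\alpha_0}\otimes\cdots\otimes s^{\alpha_n}$. Applying Eq.~\eqref{eq:dens} in each factor shows that it contains $1\otimes\cdots\otimes1$. So $g$ is an identity, a contradiction.
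\end{proof}

\subsubsection{The transcendental case}

\begin{prop}\label{pp:trans}
Suppose that $A$ is simple with center $\bfk$, that $1\in B$, and that $t=P(1)$ is transcendental over $\bfk$. Then the ordered averaging words with $n$ letters are linearly independent as functions on $A^n$.
\end{prop}

\begin{proof}
Let $T_0$ be left multiplication by $t$, and let $T_j$ be the substitution $x_j\mapsto x_jt$. On a tight word $w$, the operator $T_j$ inserts $t$ in the gap $j$. Since $t$ commutes with $B$, we have $T_iw=T_jw$ whenever $i\sim_wj$. A weight $s$ on a run has the effect of $T_j^s$, for any gap $j$ of the run. By Lemma~\ref{lem:tight}, a nontrivial relation thus takes the form $\sum_wh_w(T)w=0$. Here $w$ ranges over ordered tight words, $h_w$ is a polynomial with one variable for each class of $\sim_w$, and some $h_w$ is nonzero.

Choose $w$ with $h_w\ne0$ and $\sim_w$ minimal. The product of the operators $T_i-T_j$ with $i\not\sim_wj$ kills all other terms. Multiplying by two new letters, we obtain an identity $h(T)\,x_0wx_{n+1}=0$, where $h$ is a nonzero polynomial in the variables attached to the classes of gaps of $w$.

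We shorten this identity repeatedly. If the word contains $\lc x_i\rc$, put $x_i=e$. This deletes a letter and merges two equivalent gaps. Otherwise the word contains two adjacent letters $x_jx_{j+1}$, and the gap between them is a class by itself. Choose $a$ so that the coefficient $h_a$ of $T_j^a$ in $h$ is nonzero. Take $p_k,q_k\in A$ as in Eq.~\eqref{eq:dens}, with $s=t$ and $N=\deg h$. Substitute $(x_j,x_{j+1})=(yp_k,q_k)$ and sum over $k$. This replaces $x_jx_{j+1}$ by $y$ and $h$ by $h_a$. In the end, a nonzero scalar multiple of a single letter vanishes on $A$, which is absurd.
\end{proof}

\subsubsection{From an identity to finite index}

Define
\begin{gather*}
\frakl=\{a\in A\mid P(Aa)=0\},\qquad \frakr=\{a\in A\mid P(aA)=0\},\\
I=\Big\{a\in A\ \Big|\ \text{there are }s_k,v_k\in A\text{ with }ya=\sum_kP(ys_k)v_k\text{ for all }y\in A\Big\},
\end{gather*}
where the sums are finite. Then $\frakl$ is a left ideal and $\frakr$ is a right ideal. Both are $B$-bimodules contained in $A^\circ$. The set $I$ is a two-sided ideal, as one sees by multiplying on the right or by replacing $y$ with $ya'$.

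\begin{prop}\label{pp:indep}
Suppose that $1\in B$, and that either $A^\circ\frakr=A$ or $\frakl=I=0$. Then the ordered tight words with $n$ letters are linearly independent as functions on $A^n$, for every $n$.
\end{prop}

\begin{proof}
Call a tight word {\bf closed} if all its letters lie inside brackets. We include the empty word, with value $1$. Group together the letters that have the same innermost pair of brackets. This identifies the ordered closed words with the noncrossing partitions $\pi$ of $\{1,\dots,n\}$, and we write $P_\pi$ for the word of $\pi$. We will prove the following statement.
\begin{quote}
$(*_n)$ The functions $P_\pi$, for $\pi$ without singleton blocks, are linearly independent on $(A^\circ)^n$.
\end{quote}
This suffices. Indeed, the map $w\mapsto\lc x_0wx_{n+1}\rc$ turns a nontrivial relation among tight words into one among closed words. In the latter, choose a term whose set $\Sigma$ of singletons is minimal. Put $x_i=e$ for $i\in\Sigma$ and restrict the other variables to $A^\circ$. Only the terms with set of singletons $\Sigma$ survive, and they contradict one of the statements $(*_n)$.

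The statements $(*_0)$ and $(*_1)$ are trivial. Let $n\ge2$, assume the earlier statements, and suppose that a nontrivial combination $f=\sum_\pi a_\pi P_\pi$ without singletons vanishes on $(A^\circ)^n$. The terms in which $j$ and $j+1$ lie in the same block add up to
$$h_j(x_1,\dots,x_{j-1},x_jx_{j+1},x_{j+2},\dots,x_n),$$
where $h_j$ is a combination of distinct closed words with the same coefficients. Some $h_j$ is a nontrivial combination, since an innermost pair of brackets encloses at least two letters.

It is enough to find a nontrivial $h_j$ that vanishes when its $j$-th argument $y$ is in $A$ and the others are in $A^\circ$. For only $y$ can be a singleton in $h_j$. Taking $y\in A^\circ$ and using $(*_{n-1})$ shows that $y$ is a singleton in every term. Taking $y=e$ then contradicts $(*_{n-2})$.

\smallskip
\noindent{\bf Case 1. Suppose $A^\circ\frakr=A$:} Let $j$ be minimal with $h_j$ nontrivial. In each term of $f$, the first right bracket follows two adjacent letters, so it comes after $x_{j+1}$. Hence, if $j$ and $j+1$ lie in different blocks, then $x_{j+1}$ directly follows a left bracket. Such a term vanishes for $x_{j+1}\in\frakr$. Thus $h_j$ vanishes for $y\in A^\circ\frakr=A$.

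\smallskip
\noindent{\bf Case 2. Suppose $\frakl=I=0$:} We first note that
\begin{equation}\label{eq:perp}
P(A^\circ a)=0\quad\text{implies}\quad a\in B.
\end{equation}
Indeed, $x-P(x)e\in A^\circ$ for all $x$, so $P(xa)=P(x)P(ea)=P(xP(ea))$. Hence $a-P(ea)\in\frakl=0$.

Write $P_\pi=\lc x_1w_\pi\rc w'_\pi$ with $w'_\pi$ closed. Then
$$f=P(x_1g),\qquad g=\sum_\pi a_\pi w_\pi w'_\pi.$$
By Eq.~\eqref{eq:perp}, $g$ takes values in $B$ when $x_2,\dots,x_n\in A^\circ$. Therefore $P(gz)=0$ for $z\in A^\circ$. But $P(w_\pi w'_\pi z)=P_{\pi'}(x_2,\dots,x_n,z)$, where $\pi'$ is obtained from $\pi$ by moving the first point to the end. So the cyclic rotation of $f$ is again a relation. After several rotations we may assume that $h_1$ is nontrivial.

Fix $x_3,\dots,x_n\in A^\circ$. Each $w_\pi$ begins with $x_2$ or with $\lc x_2$. Hence
$$g=x_2a+\sum_kP(x_2s_k)v_k,\qquad h_1(y,x_3,\dots,x_n)=P(ya),$$
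where $a,s_k,v_k\in A$ do not depend on $x_2$. For $x_2\in A^\circ$ we have $g\in B$, and so
$$g=P(ge)=P(x_2ae)+\sum_kP(x_2s_k)P(v_ke).$$
Comparing the two expressions gives $xa=\sum_lP(xs'_l)v'_l$ for all $x\in A^\circ$, with fixed $s'_l,v'_l$. Taking $x=y-P(y)e$, we get
$$ya=\sum_lP(ys'_l)v'_l+P(y)\Big(ea-\sum_lP(es'_l)v'_l\Big)\quad\text{for all }y\in A.$$
Thus $a\in I=0$, and $h_1$ vanishes for all $y\in A$. This completes the induction.
\end{proof}

The next two results describe what happens when the hypotheses of Proposition~\ref{pp:indep} fail.

\begin{lemma}\label{lem:frob}
If $A$ is simple, $\frakl=0$ and $I\ne0$, then $P$ is Frobenius.
\end{lemma}

\begin{proof}
We have $1\in I$, which is the first equality in Eq.~\eqref{eq:frob}. It gives $P(y\sum_ku_kP(v_kz))=P(\sum_kP(yu_k)v_kz)=P(yz)$ for all $y,z$. Since $\frakl=0$, the second equality follows.
\end{proof}

\begin{prop}\label{pp:corner}
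Suppose that $A$ and $B$ are simple, $1\in B$, $\frakr\ne0$ and $A^\circ\frakr\ne A$. Then $(A,P)$ is isomorphic to $M_2(B)$ with a corner operator. A combination of ordered words in $x_1,\dots,x_n$ vanishes on $A$ if and only if it vanishes on $M_2(\bfk)$ with the operator $a\mapsto a_{12}1$.
\end{prop}

\begin{proof}
{\bf Step 1. $A^\circ$ is a subalgebra containing $B$:} By simplicity, $A\frakr=A$. The space $L=A^\circ\frakr$ is a right ideal and a left $B$-module, so $P(L)$ is an ideal of $B$. If $P(L)=B$, we may take $e\in L$, and then $A=(A^\circ+Be)\frakr\subseteq L$, contrary to the hypothesis. Hence $P(L)=0$, that is, $L\subseteq\frakr$.

The subalgebra $S=\{a\mid a\frakr\subseteq\frakr\}$ therefore contains $A^\circ$ and $B$. It is proper, since $A\frakr=A\ne\frakr$. As it contains $\ker P$, its image $P(S)$ is a proper ideal of $B$. So $S=A^\circ$.

\smallskip
\noindent{\bf Step 2. The isomorphism:} For $a\in A^\circ$ put $\alpha(a)=P(ae)$ and $\beta(a)=P(ea)$. The elements $x-eP(x)$ and $x-P(x)e$ lie in the subalgebra $A^\circ$, so
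$$P(ax)=\alpha(a)P(x),\qquad P(xa)=P(x)\beta(a)\quad\text{for all }x\in A.$$
Thus $\alpha,\beta:A^\circ\to B$ are algebra homomorphisms that fix $B$, with kernels $\frakr$ and $\frakl$ respectively. It follows that $A=eB\oplus B\oplus\frakl$. So the left $A$-module $A/\frakl$ is a free right $B$-module with basis $(e,1)$. Since $A$ is simple, we obtain an embedding $A\subseteq M_2(B)$. The $(1,2)$ entry of $x\in A$ is $P(x)$, and an element $a\in A^\circ$ is lower triangular with diagonal $(\alpha(a),\beta(a))$.

If $\beta(\frakr)=0$, then $\frakr^2=0$, whereas $\frakr^2=\frakr A\frakr=\frakr$. So the ideal $\beta(\frakr)$ is $B$, and $\frakr$ contains a matrix with first row zero and second row $(c,1)$. Replace $e$ by $e-c$, which is allowed because $P(B)=0$. This matrix then becomes the matrix unit $e_{22}$. Now $A$ contains $be_{11}$ and $be_{22}$ for all $b\in B$. So each $e_{ii}Ae_{jj}$ is an ideal of $B$ times $e_{ij}$, and it is nonzero because $A$ is simple. Hence $A=M_2(B)$. An element $b\in B$ is represented by a lower triangular matrix $\iota(b)$ with diagonal $(b,b)$. Since $\iota$ is a homomorphism, its lower left entry is a derivation $\partial b$, and $P$ is given by Eq.~\eqref{eq:corner}.

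\smallskip
\noindent{\bf Step 3. The ordered identities:} The subalgebra $M_2(\bfk)$ is stable under $P$, which acts there by $a\mapsto a_{12}1$. Since $\operatorname{diag}(b,b)=\iota(b)-\iota(\partial b)e_{21}$, we have $A=\iota(B)M_2(\bfk)$. In a balanced function, the factors from $\iota(B)$ can be moved out to the left, one argument at a time. So the function vanishes on $A$ if it vanishes on $M_2(\bfk)$.
\end{proof}

\subsubsection{The identities of a Frobenius operator}
\label{sss:frob}

Here $\bfk$ is again an arbitrary commutative ring. We assume that $P$ is Frobenius, with $P(1)=\lambda\in\bfk$ and index $\mu\in\bfk$.

For $d\in\cald_m$, let $d(z_1,\dots,z_{2m})$ be the product $z_1\cdots z_{2m}$ with a pair of brackets $\lc z_p\cdots z_q\rc$ for every arc $(p,q)$ with $p<q$ and $p$ even. If $w_d$ is the tight word of $d$, then
\begin{equation}\label{eq:z}
d(z_1,\dots,z_{2m})=z_1\,w_d(z_2z_3,\dots,z_{2m-2}z_{2m-1})\,z_{2m}.
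\end{equation}
Let $K_m\subseteq\bfk\cald_m$ consist of the combinations that vanish on $A^{2m}$. Then $K_0=K_1=0$. For $m\ge2$, Eq.~\eqref{eq:z} identifies $K_m$ with the identities among ordered tight words with $m-1$ letters.

\begin{lemma}\label{lem:cap}
For $f\in\bfk\cald_m$, the function $c_i(f)$ is obtained from $f$ as follows. If $i$ is even, put $z_i=z_{i+1}=1$. If $i$ is odd, put $(z_i,z_{i+1})=(u_k,v_k)$ and sum over $k$. In particular, $c_i(K_m)\subseteq K_{m-1}$.
\end{lemma}

\begin{proof}
For odd $i$, the cases $UD$, $UU$, $DD$ and $DU$ are the equalities
\begin{gather*}
\sum u_kv_k=\mu,\qquad \sum u_kP(v_ka)=a,\qquad \sum P(au_k)v_k=a,\\
\sum P(au_k)P(v_ka')=P(aa').
\end{gather*}
For even $i$, the case $UD$ is $P(1)=\lambda$, and the case $DU$ involves no brackets. In the case $UU$, let the arcs be $(i,q)$ and $(i+1,p)$. The part strictly between $i+1$ and $p$ is a possibly empty product $b$ of bracketed factors, and $\lc bz_p\cdots z_q\rc=b\lc z_p\cdots z_q\rc$. The case $DD$ is symmetric.
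\end{proof}

The next proposition is the form of the Goodman--Wenzl theorem~\cite{GW} that we need. We prove it directly, since we require two colors and generation by substitutions alone.

\begin{prop}\label{pp:jw}
Suppose that $K_j=0$ for $j<m$, and that $K_m$ contains an element $J$ in which $\rho_m$ has coefficient $1$. Then $J=J_m(\lambda,\mu)$, and the following hold.
\begin{enumerate}
\item\label{it:ind} For each $n$, the ordered tight words with $n$ letters and height less than $m$ are linearly independent on $A^n$.
\item\label{it:span} Modulo the identities that follow from $J=0$, every tight word is a combination of tight words of height less than $m$.
\item\label{it:root} If $\bfk$ is an algebraically closed field, then $\lambda\mu=2+\zeta+\zeta^{-1}$ for some $\zeta$ with $1+\zeta+\cdots+\zeta^m=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cap}, all contractions kill $J$. So $J=J_m(\lambda,\mu)$.

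\smallskip
\noindent(\ref{it:ind}) Otherwise, take a nonzero $f\in K_j$ whose terms have height less than $m$, with $j$ minimal. Contractions do not increase the height, so they kill $f$. By Lemma~\ref{lem:rainbow}, $\rho_j$ occurs in $f$. Hence $j<m$, contrary to $K_j=0$.

\smallskip
\noindent(\ref{it:span}) Let $d$ be a Dyck word of height at least $m$. Marking the $m$ outermost arcs over a highest point, we write
$$d=d_0\,U\,d_1\,U\cdots U\,d_m\,D\,d_{m+1}\,D\cdots D\,d_{2m}$$
with possibly empty Dyck words $d_i$. For $g=g_1\cdots g_{2m}\in\cald_m$, put $\hat g=d_0g_1d_1\cdots g_{2m}d_{2m}$. Then $\hat\rho_m=d$, and $\hat g<d$ for all other $g$.

In the value of $\hat g$, let $z'_i$ be the variable at the step $g_i$, and let $a_i$ be the part contributed by $d_i$. These do not depend on $g$. For odd $i$, the word $d_i$ starts at an even position, so $a_i$ is a product of bracketed factors and can be moved across a bracket. In any averaging algebra, the value of $\hat g$ is therefore
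$$a_0z'_1a_1\cdot w_g(y_1,\dots,y_{m-1})\cdot z'_{2m}a_{2m},\qquad y_i=z'_{2i}a_{2i}z'_{2i+1}a_{2i+1}.$$
To recover the tight word of $\hat g$, put letters at all even positions but the last, and omit the other variables. Each $y_i$ remains a nonempty word. Summing over $g$ with the coefficients of $J$, we obtain a consequence of $J=0$ that expresses $d$ by smaller words of the same length. The claim follows by induction on the order.

\smallskip
\noindent(\ref{it:root}) For $0\le j<m$, let $\gamma_j$ be the coefficient of $\pi_j=U^{m-1}D^jUD^{m-j}$ in $J$. Then $\gamma_0=1$. Put $\gamma_{-1}=\gamma_m=0$. Let $1\le j\le m$ and $i=m-1+j$, and consider the words that contract at $i$ to $\rho_{m-1}$. The steps $DU$ at $i,i+1$ give $\pi_j$ if $j<m$, and the steps $UD$ give $\pi_{j-1}$. The steps $UU$ are impossible, as $\rho_{m-1}$ has no $U$ from position $i$ on. For $DD$, the partner of $i$ becomes a $D$ of $\rho_{m-1}$, and so is followed there only by down steps. It must then be $i-1$, which gives $\pi_{j-2}$ if $j\ge2$. Thus $c_i(J)=0$ yields
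$$\gamma_j+\delta_{m-1+j}\gamma_{j-1}+\gamma_{j-2}=0\qquad(1\le j\le m).$$

Rescaling $P$ preserves $m$ and $\lambda\mu$. So if $\lambda\mu\ne0$, we may assume $\lambda=\mu=-(q+q^{-1})$. The recursion gives $\gamma_j=q^j+q^{j-2}+\cdots+q^{-j}$, and we take $\zeta=q^2$. If $\lambda\mu=0$, it gives $\gamma_{2j}=(-1)^j$. Then $m$ is odd, and we take $\zeta=-1$.
\end{proof}

\subsubsection{Completion of the proof}

Assume the hypotheses of Theorem~\ref{thm:main}. The element $t$ lies in the center of $B$, which is a field. If $t\notin\bfk$, then $t$ is transcendental, and Proposition~\ref{pp:trans} and Lemma~\ref{lem:order} give~(\ref{it:free}).

Let $t=\lambda\in\bfk$. Then $P^2=\lambda P$, and the tight words span $F(X)$ modulo this identity. If the ordered tight words with $n$ letters are independent on $A^n$ for all $n$, then Lemma~\ref{lem:order} gives~(\ref{it:scalar}). Suppose that they are not.

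\smallskip
\noindent{\bf Case 1. Suppose $\frakl=\frakr=0$:} By Proposition~\ref{pp:indep}, $I\ne0$. By Lemma~\ref{lem:frob}, $P$ is Frobenius. Its index is central and hence lies in $\bfk$. Let $m$ be minimal with $K_m\ne0$. By Lemmas~\ref{lem:cap} and~\ref{lem:rainbow}, $K_m$ contains an element in which $\rho_m$ has coefficient $1$. Proposition~\ref{pp:jw} and Lemma~\ref{lem:order} give~(\ref{it:jw}).

\smallskip
\noindent{\bf Case 2. Suppose $\frakr\ne0$:} By Proposition~\ref{pp:indep}, $A^\circ\frakr\ne A$, so Proposition~\ref{pp:corner} applies. With Lemma~\ref{lem:order}, it shows that $f$ is an identity exactly when all its components vanish on $M_2(\bfk)$. Comparing coefficients of monomials in the $x_{ij}$, we see that this is also the condition for $f$ to vanish at the matrices $(x_{ij})$. This gives~(\ref{it:corner}).

\smallskip
\noindent{\bf Case 3. Suppose $\frakl\ne0$:} Reversal permutes the tight words, so Case~2 applies to the opposite algebra. For a corner operator both one-sided ideals are nonzero, since $e_{11}\in\frakl$ and $e_{22}\in\frakr$. Hence $\frakr\ne0$ for $A$ itself, and we are in Case~2.

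\smallskip
The four alternatives exclude one another: tight words are dependent in~(\ref{it:jw}) and, by Eq.~\eqref{eq:four}, in~(\ref{it:corner}), while a Frobenius operator has $\frakr=0$. This proves Theorem~\ref{thm:main}.\qed

\section{Identities of averages over finite groups}
\label{sec:group}

If a finite group $G$ acts on a $\bfk$-algebra, then $P(x)=\sum_{g\in G}x^g$ is an averaging operator; this is one of the basic examples in~\cite{PG}. We now find the free objects of the variety $\mathcal V_G$ generated by all these averaging algebras. The ring $\bfk$ is arbitrary, and $|G|$ need not be invertible in it. Over $\mathbb C$, the independence of the ordered words for $|G|\ge4$ also follows from Tutte's determinant for noncrossing partitions~\cite{Tu}.

\begin{theorem}\label{thm:group}
Let $G$ be a group of order $N$.
\begin{enumerate}
\item\label{it:big} If $N\ge4$, then $\mathcal V_G$ is defined by $P^2=NP$, and the tight words form a basis of its free objects.
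\item\label{it:small} If $N=1,2,3$, put $m=2,3,5$ respectively. Then $\mathcal V_G$ is defined by $P^2=NP$ and $J_m(N,1)=0$, and the tight words of height less than $m$ form a basis of its free objects.
\end{enumerate}
\end{theorem}

\begin{proof}
Equip $\bfk^N$ with the operator $P(a)=(a_1+\cdots+a_N)1$. For any algebra $R$, the operator $P\otimes{\rm id}$ on $\bfk^N\otimes R$ is the sum over the translation action of $G$. If $G$ acts on $R$, then $x\mapsto(x^g)_g$ embeds $R$ in $\bfk^N\otimes R$ as an averaging algebra. Hence the algebras $\bfk^N\otimes R$ generate $\mathcal V_G$. An ordered word satisfies
$$w(a_1\otimes r_1,\dots,a_n\otimes r_n)=w(a_1,\dots,a_n)\otimes r_1\cdots r_n.$$
Taking $R$ free, we see that $f$ holds in $\mathcal V_G$ if and only if all its components vanish on $\bfk^N$.

Let $\vep_1,\dots,\vep_N$ be the coordinate idempotents. The operator on $\bfk^N$ is Frobenius with $u_k=v_k=\vep_k$, so $\lambda=N$ and $\mu=1$. We use the modules $K_m$ of this algebra.

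\smallskip
\noindent(\ref{it:big}) Suppose that $0\ne f\in K_m$ with $m$ minimal. By Lemmas~\ref{lem:cap} and~\ref{lem:rainbow}, the coefficient $a$ of $\rho_m$ in $f$ is nonzero. Let $z_1,\dots,z_m$ be the first $m$ terms of the sequence of period four that begins
$$\vep_3+\vep_4,\quad \vep_1-\vep_2,\quad \vep_1+\vep_2,\quad \vep_3-\vep_4.$$
For $i<m$ we have $z_iz_{i+1}=0$ if $i$ is odd, and $P(z_iz_{i+1})=0$ if $i$ is even. Every $d\ne\rho_m$ has an arc $(i,i+1)$ with $i<m$, so its value is zero. For $i\le m$, let $z_{2m+1-i}$ be whichever of $\vep_1,\vep_3$ occurs in $z_i$. The value of $\rho_m$ is then $\vep_3P(\vep_1P(\vep_3\cdots))=\vep_3$. Hence $a=0$, a contradiction. So all $K_m$ vanish.

\smallskip
\noindent(\ref{it:small}) We verify the hypotheses of Proposition~\ref{pp:jw}. An ordered tight word $w$ with $n$ letters corresponds to a noncrossing partition of $\{0,\dots,n\}$, in which $0$ is joined to the unbracketed letters. The $i_0$-th coordinate of $w(\vep_{i_1},\dots,\vep_{i_n})$ is $1$ if the coloring $i_0,\dots,i_n$ is constant on the blocks, and is $0$ otherwise. The partitions with at most $N$ blocks give independent functions: in a relation, take a finest partition that occurs and give its blocks distinct colors. So $K_j=0$ for $j\le N$. For $N=1,2$, the formulas for $J_2$ and $J_3$ in Section~\ref{sec:main} are identities by direct evaluation.

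Let $N=3$ and $f\in K_4$, and let $a$ be the coefficient of the partition into singletons. The colorings $1213$ and $1232$ show that the partitions $02|1|3$ and $13|0|2$ both have coefficient $-a$. The partition $02|13$ is crossing, so the coloring $1212$ gives $a-a-a=0$. Thus $a=0$. The remaining partitions have at most three blocks, so $K_4=0$.

The $42$ functions in $\cald_5$ depend only on the partition of five points into color classes, for which there are $1+15+25=41$ possibilities. So over $\mathbb Z$ there is a nonzero $J\in K_5$ with coprime coefficients. Modulo each prime, $J$ is a nonzero element of $K_5$, and so contains $\rho_5$ by Lemmas~\ref{lem:cap} and~\ref{lem:rainbow}. Its coefficient of $\rho_5$ is therefore $\pm1$, and the image of $\pm J$ over $\bfk$ is the required element.
\end{proof}

\section{Conditional expectations and the Jones index}
\label{sec:sub}

In this section $\bfk=\mathbb C$. For positive operators we decide between cases~(\ref{it:scalar}) and~(\ref{it:jw}) of Theorem~\ref{thm:main}. We then find the free objects inside operator algebras.

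\subsection{The identities of a conditional expectation}

Let $B\subseteq A$ be simple $C^*$-algebras of infinite dimension with a common unit, and let $E:A\to B$ be a conditional expectation. Its index $\Ind E$ in the sense of Watatani~\cite{Wa} is $\mu$ if $E$ is Frobenius, and is infinite otherwise. For the trace-preserving expectation onto a subfactor of type ${\rm II}_1$, it is the Jones index.

We use three known facts. In finite index one can take $v_k=u_k^*$ in Eq.~\eqref{eq:frob}~\cite{Wa}. An index less than $4$ equals $4\cos^2(\pi/\ell)$ for an integer $\ell\ge3$, and all these values occur~\cite{Jo,Wa}. For $\delta=2\cos(\pi/\ell)$, the Jones--Wenzl projector on $\ell-1$ strands exists, has real coefficients and has zero partial trace~\cite{We}; that is, $J_{\ell-1}(\delta,\delta)$ exists over $\mathbb R$.

\begin{theorem}\label{thm:sub}
If $4\le\Ind E\le\infty$, then all identities of $(A,E)$ follow from $E^2=E$, and the tight words form a basis of $F_{A,E}(X)$. If $\Ind E=4\cos^2(\pi/\ell)$, then the identities are generated by $E^2=E$ and $J_{\ell-1}(1,\Ind E)=0$, and the tight words of height at most $\ell-2$ form a basis.
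\end{theorem}

\begin{proof}
Simple unital $C^*$-algebras are algebraically simple and have center $\mathbb C$. So Theorem~\ref{thm:main} applies with $\lambda=1$, and we are in case~(\ref{it:scalar}) or~(\ref{it:jw}). In the latter case, $\Ind E=2+\zeta+\zeta^{-1}<4$. This proves the first assertion.

Let $\Ind E=\delta^2$ with $\delta=2\cos(\pi/\ell)$, and put $P=\delta E$. After rescaling the $u_k$, Eq.~\eqref{eq:frob} holds for $P$ with $v_k=u_k^*$, and $\lambda=\mu=\delta$. Put $r=\ell-1$ and $J=J_r(\delta,\delta)$, and let $J'$ be the mirror image of $J$. Apply $c_{2r},c_{2r-1},\dots,c_1$ in turn to the concatenation $JJ'$. For each word $d'$ of $J'$, this closes up $J$ with the arcs of $d'$, and each loop gives a factor $\delta$. The same number is obtained by contracting $J$ along these arcs, beginning with an innermost one. So the result is zero. By Lemma~\ref{lem:cap},
$$\sum_{k_1,\dots,k_r}J(u_{k_1},1,\dots,u_{k_r},1)\,J(u_{k_1},1,\dots,u_{k_r},1)^*=0.$$
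By positivity every summand vanishes. In terms of tight words, the function $x_0J(x_1,\dots,x_{r-1})$ vanishes when all its arguments are among the $u_k$. It is balanced and $A=\sum_ku_kB$, so it vanishes identically.

Thus $E$ is in case~(\ref{it:jw}), with $m\le\ell-1$. The value of the index forces $\zeta=\exp(\pm2\pi i/\ell)$. Since $\zeta^{m+1}=1$, we get $m=\ell-1$.
\end{proof}

\begin{coro}
Let $a_n$ be the dimension of the space of functions on $A^n$ spanned by the ordered bracketed words in $E$. Then $\lim_{n\to\infty}a_n^{1/n}=\min(\Ind E,4)$.
\end{coro}

\begin{proof}
If $\Ind E\ge4$, then $a_n=|\cald_{n+1}|$ is a Catalan number. Otherwise $a_n$ counts the closed walks of length $2n+2$ from an end of the path graph with $\ell-1$ vertices. The largest eigenvalue of this graph is $2\cos(\pi/\ell)$.
\end{proof}

\subsection{Free averaging algebras in operator algebras}

The last result passes from independence as functions to independence at a single point. The use of the Capelli polynomial for this purpose follows Bre\v sar and Klep~\cite{BK}.

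\begin{coro}
Let $X$ be nonempty and at most countable. In each of the following situations, there is a dense $G_\delta$ set of families in $A^X$ for which the evaluation map $F_{A,P}(X)\to A$ is injective.
\begin{enumerate}
\item\label{it:gen1} $P=E$ is as in Theorem~\ref{thm:sub}. If $\Ind E\ge4$, such a family generates a free idempotent averaging algebra.
\item\label{it:gen2} $A$ is a ${\rm II}_1$ factor, and $E$ is the trace-preserving expectation onto a von Neumann subalgebra $B$ that contains a unital ${\rm II}_1$ subfactor. The operator is $P=tE$, where $t$ is an invertible central element of $B$ with infinite spectrum. Such a family generates the free averaging algebra $F(X)$.
\end{enumerate}
\end{coro}

\begin{proof}
In~(\ref{it:gen1}), Theorem~\ref{thm:sub} gives a basis of $F_{A,P}(X)$. In~(\ref{it:gen2}), Lemma~\ref{lem:order} and Proposition~\ref{pp:trans} apply, so the averaging words are a basis. Let $w_1,\dots,w_r$ be distinct basis words, and let $y_1,\dots,y_{r-1}$ be new letters. Joining two basis words by a letter gives a basis word, since the Dyck words are concatenated. Hence
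$$\sum_{\sigma\in S_r}\sgn(\sigma)\,w_{\sigma(1)}y_1w_{\sigma(2)}\cdots y_{r-1}w_{\sigma(r)}$$
is a signed sum of distinct basis words, and is not an identity. It vanishes wherever the values of the $w_i$ are dependent. So these values are independent at some point of $A^X$.

The set of such points is open. It is also dense, since on every complex line through one of them, dependence forces a nonzero polynomial to vanish. There are countably many finite sets of basis words, and Baire's theorem finishes the proof.
\end{proof}

\end{document}
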